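\documentclass{svjour2}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{Saturation and failure of the Fluctuation Relation on the free surface of a Navier--Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Failure of the Fluctuation Relation on a free surface}
\institute{}
\maketitle

\begin{abstract}
The lagrangian entropy rate $s$ of a particle floating on a randomly stirred fluid is studied, starting from the three-dimensional Navier--Stokes equations. The fluctuation relation (FR) predicts that the logarithm of the ratio of the probabilities of $+s$ and $-s$ is linear in $s$. At small Reynolds number it is proved instead to follow an explicit cubic law, with an error bound uniform in the averaging time. For any isotropic stirring of a large tank the ratio follows the FR at small $s$, saturates at a value of $s$ bounded by a universal multiple of the rms divergence, and then decreases. For spectral truncations with generic stirring, the FR is shown to fail on every interval of $s$ at all Reynolds numbers outside a discrete set.
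\keywords{Fluctuation Relation \and Navier--Stokes equations \and Free surface}
\end{abstract}

\section{Introduction}
\label{intro}

A driven system produces entropy on average, but over a finite time the production can have either sign. The fluctuation relation (FR) fixes the relative probability of the two signs. It was found in simulations \cite{ecm} and proved by Gallavotti and Cohen for reversible hyperbolic dynamics \cite{gc}. Its versions for Markov processes \cite{kurchan,ls} concern a functional of the path that in general is not the contraction of volume.

Particles floating on a stirred liquid offer a direct test, because their entropy rate is the contraction rate of the surface flow \cite{ff}. Bandi, Cressman and Goldburg \cite{bcg} measured this rate along trajectories. At intermediate averaging times they found agreement with the FR out to about seven times the mean. Beyond that the probability ratio saturated and possibly decreased, an effect they left unexplained. At the shortest averaging time their data lay above the prediction.

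Theory has so far dealt mainly with prescribed velocity fields. The FR holds for the Kraichnan flow \cite{cdg,cg} and for a class of reversible hyperbolic random maps \cite{bgg}. For a general flow there is an identity linking it to its time reverse \cite{bff,gaw}, which reduces to the FR when the two have the same statistics. Fouxon \cite{fouxon} pointed out that the forward and backward mean contraction rates should otherwise differ, and gave a series for the difference. Known mechanisms of saturation rest on exponential tails \cite{vzc,bggz,gilbert}. Rigorous work on tracers includes large deviations in two-dimensional incompressible flow \cite{jnps} and ergodicity in compressible gaussian fields \cite{kom}. None of these results decides whether floaters on a Navier--Stokes flow obey the FR, or gives the form of the departure.

This work addresses both questions. Theorem \ref{t1} gives the probability ratio for the full equations at small Reynolds number and finite averaging time. Theorem \ref{t2} fixes the sign of the departure and locates the saturation. Theorem \ref{t3} shows, for spectral truncations, that the failure persists at infinite averaging time and at arbitrarily large Reynolds number. The closest earlier calculation is that of Carbone and Wilczek \cite{cw}, who obtained the single-time skewness of the velocity gradient by perturbation theory in the Reynolds number. Here such an expansion is controlled for time averages, on events whose probability is exponentially small in the averaging time.

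\section{Theoretical Background}
\label{theory}

A floater follows the surface velocity, $\dot X=v(X,t)$, and samples the divergence $\omega=\partial_1v_1+\partial_2v_2=-\partial_3v_3$. Its entropy rate over a window $\tau$ is
\begin{equation}
s_\tau=-\frac1\tau\int_0^\tau\omega(X(t),t)\,dt .
\end{equation}
The dimensionless rate of Ref.~\cite{bcg} is $\sigma_\tau=s_\tau/\Omega$, where $\Omega$ is the steady-state mean of $s_\tau$. If $\Pi$ is the distribution of $s_\tau$, the FR asserts that for large $\tau$
\begin{equation}
\label{FR}
{\cal R}_\tau(s)\equiv\ln\frac{\Pi(+s)}{\Pi(-s)}=s\tau .
\end{equation}
When $s_\tau$ obeys a large deviation principle with rate function $I$, this means $I(-s)-I(s)=s$.

Two gaussian inequalities will be needed. Let $P$ be a centered gaussian measure on a separable Hilbert space, with covariance operator of norm at most $\Sigma$. Let $G$ be a function whose local Lipschitz constant $|\nabla G|$ grows at most polynomially. The Maurey--Pisier inequality \cite{pisier} gives
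\begin{equation}
\label{MP}
\E\,e^{2(G-\E G)}\le \E\exp\left(\tfrac12\pi^2\Sigma\,|\nabla G|^2\right).
\end{equation}
Talagrand's inequality \cite{tal} states that for any probability $\hat P\ll P$ there are jointly defined variables $\hat z$ and $z$, with laws $\hat P$ and $P$, such that
\begin{equation}
\label{Tal}
\E|\hat z-z|^2\le 2\Sigma\int\ln\frac{d\hat P}{dP}\,d\hat P .
\end{equation}

\section{Model}
\label{model}

The tank is periodic in $x_1$ and $x_2$. Its surface $x_3=0$ and its floor are flat and free-slip, as in the simulations of Ref.~\cite{bdl}. Reflection in the surface turns the velocity into a periodic field with $v_1,v_2$ even and $v_3$ odd in $x_3$. Let $H$ be the space of such fields that are solenoidal and have zero mean, with $\langle f,g\rangle$ the volume average of $f\cdot g$. Let ${\sf P}$ be the solenoidal projection, $A=-\nabla^2$, and $\gamma>0$ the lowest eigenvalue of $A$. In units where the viscosity is one,
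\begin{equation}
\label{NS}
dv=[-Av-{\sf P}(v\cdot\nabla v)]\,dt+\e\,Q^{1/2}dW .
\end{equation}
Here $W$ is a cylindrical Wiener process on $H$. The operator $Q$ multiplies the Fourier mode $k$ by $q(|k|)\ge0$, and finitely many modes are stirred. For small $\e$ the Reynolds number is proportional to $\e$. The fluid starts from rest at time $-T$, and the interval $[-T,0]$ is discarded as a transient.

The field seen by the floater, $u(x,t)=v(X(t)+x,t)/\e$, obeys the closed equation
\begin{equation}
\label{lag}
du=[-Au+\e N(u)]\,dt+Q^{1/2}dW,\qquad N(u)=-{\sf P}[(u-u(0))\cdot\nabla u].
\end{equation}
The translated noise is again a Wiener process, because horizontal translations are orthogonal on $H$ and commute with $Q$. Note that $\langle u,N(u)\rangle=0$. The divergence at the floater is $\e\ell(u)$, where $\ell(u)=-\partial_3u_3(0)$.

Define $\psi$ by $\langle\psi,f\rangle=\ell(A^{-1}f)$. It is the Stokes flow of a force dipole at the floater, with Fourier coefficients
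\[
\hat\psi_k=i\,n_k,\qquad n_k=\frac{k_3}{|k|^2}\Big(e_3-\frac{k_3k}{|k|^2}\Big).
\]
The results are expressed through
\begin{equation}
\label{ab}
m=A^{-1}Q\psi,\qquad a=\tfrac12\langle\psi,Q\psi\rangle=\tfrac12\ell(m),\qquad b=\langle\psi,N(m)\rangle .
\end{equation}
It is assumed that $a>0$. Writing $Sf(t)=\int_{-\infty}^te^{-A(t-t')}f(t')\,dt'$, the finite-time counterparts are
\begin{gather*}
m_\tau(t)=\frac12\int_0^\tau e^{-A|t-t'|}Q\psi\,dt',\\
V_\tau=\int_0^\tau\ell(m_\tau)\,dt,\qquad B_\tau=\int_0^\tau\ell(SN(m_\tau))\,dt .
\end{gather*}
On $[0,\tau]$ one has $m_\tau=(1-\frac12e^{-At}-\frac12e^{-A(\tau-t)})m$, and $m_\tau$ decays exponentially outside. Hence $0<V_\tau<2a\tau$, $V_\tau=2a\tau+O(1)$ and $B_\tau=b\tau+O(1)$. Table \ref{tab} defines the remaining parameters.

\begin{table}
\caption{Parameters of the probability ratio.}
\label{tab}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
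Parameter & Expression & Large $\tau$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Slope $\alpha_\tau$ & $2a\tau/V_\tau+6B_\tau/V_\tau^2$ & $1+O(1/\tau)$\\
Cubic coefficient $\beta_\tau$ & $2\tau^2B_\tau/V_\tau^3$ & $b/(4a^3)+O(1/\tau)$\\
RMS divergence of the Stokes flow $\omega_0$ & $\e\,[\ell(Q\psi)/2]^{1/2}$ & \\
Saturation point $s_*$ (for $b>0$) & $\e\,[4a^3/(3b)]^{1/2}$ & \\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Let $z$ be the gaussian solution of Eq.~(\ref{lag}) with $\e=0$. In the steady state its covariance is $\frac12QA^{-1}e^{-A|t-t'|}$. The mean of $z\cdot\nabla z$ is horizontally uniform, hence orthogonal to $\psi$. Therefore
\begin{equation}
\label{mean}
\E\langle\psi,N(z)\rangle=-\sum_{j=1,2}\E\,z_j(0)\langle\partial_j\psi,z\rangle=-\ell(\tfrac12QA^{-1}\psi)=-a .
\end{equation}

Global regularity of Eq.~(\ref{NS}) is not assumed. Let $\|\cdot\|$ be the $H^3$ norm, and let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. The \emph{capped equation} is Eq.~(\ref{lag}) with $N$ replaced by
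\[
N_\e(u)=\chi(\e^2\|u\|^2/\delta^2)\,N(u).
\]
It coincides with the Navier--Stokes equations while $\|v\|\le\delta$. The constant $\delta$ will not depend on $\e$.

\section{Results and Discussion}
\label{results}

The first result replaces Eq.~(\ref{FR}).

\begin{theorem}
\label{t1}
Fix the tank, $Q$, $K>0$ and $\tau_0>0$. There are positive constants $\delta,\e_0,c,C$ such that, for $\e\le\e_0$, $\tau\ge\tau_0$ and $T\ge(4/\gamma)\ln(1/\e)$,
\begin{equation}
\label{main}
\left|\frac{{\cal R}_\tau(s)}{s\tau}-\alpha_\tau+\beta_\tau\frac{s^2}{\e^2}\right|\le C\e
\end{equation}
in each of the following cases.

(a) For the Navier--Stokes equations (\ref{NS}), when $\tau\le c/\e^2$, $T\le e^{c/\e^2}$ and $\e^3\le s\le K\e$. Here $\Pi(\pm s)$ is the probability that $\pm s_\tau$ lies in the bin $[s,(1+\e)s]$. The flow stays smooth except on an event of probability at most $e^{-c/\e^2}$, on which $s_\tau$ may be given any value.

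(b) For the capped equation, when $0<s\le K\e$, with no upper limit on $\tau$ or $T$. Here $\Pi$ is the density of $s_\tau$, and the steady state $T=\infty$ is included.
\end{theorem}

The proof also gives $\Omega=a\e^2+O(\e^3)$ in case (b). The range therefore extends to $\sigma_\tau$ of order $1/\e$, and the restriction on $\tau$ in (a) is a bound on $\Omega\tau$. For $s$ of order $\omega_0$ the cubic term is comparable to the linear one, however small the Reynolds number.

\begin{proof}
Steps 1--4 prove (b), and Step 5 deduces (a). The idea is to integrate exactly over the one gaussian coordinate that produces the fluctuation, and to show that the others are barely disturbed. No constant depends on $\e$, $\tau$ or $T$.

\emph{Step 1: the solution as a function of the Stokes flow.} For paths on $(-\infty,\tau]$, set to zero before $-T$, define
\[
|f|_p=\Big(\frac1\tau\int_{-\infty}^\tau e^{\gamma\min(t,0)/2}\,\|f(t)\|^p\,dt\Big)^{1/p},\qquad Lf=\frac1\tau\int_0^\tau\ell(f)\,dt .
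\]
Then $|Lf|\le C|f|_1$, and $|f|_p\le C|f|_{p'}$ for $p\le p'$. The norm of $e^{-At}$ from $H^2$ to $H^3$ is at most $Ct^{-1/2}e^{-3\gamma t/4}$. By Young's inequality, $S$ is bounded from $H^2$-valued to $H^3$-valued paths in each of these norms, $1\le p\le\infty$, uniformly in $\tau$. The quadratic map $N$ is bounded from $H^3$ to $H^2$. So for $j=0,1,2$,
\begin{equation}
\label{N}
\begin{split}
\|D^jN_\e(u)\|&\le C\min(\|u\|,\delta/\e)^{2-j},\\
\|D^j(N_\e-N)(u)\|&\le C\delta^{-1}\e\|u\|^{3-j}.
\end{split}
\end{equation}
The capped equation reads $u=z+\e SN_\e(u)$. For small $\delta$ this is a contraction with constant $1/2$ in every norm $|\cdot|_p$. For two inputs $z,\tilde z$ it follows that
\[
|u-\tilde u|_p\le2|z-\tilde z|_p,\qquad |u|_p\le2|z|_p,\qquad |u-z|_p\le C\e|z|_{2p}^2 .
\]

Let $\xi=Lz$, a centered gaussian variable of variance $\Delta$. Write $z=z^\circ+\xi h$ with $h=\E[z\xi]/\Delta$. Then $z^\circ$ is independent of $\xi$, and $Lh=1$. For $T=\infty$,
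\begin{equation}
\label{h}
\Delta=V_\tau/\tau^2,\qquad h=\tau m_\tau/V_\tau .
\end{equation}
Starting from rest subtracts $e^{-A(t+T)}z(-T)$ from the steady solution for $t\ge-T$. This changes $\tau\Delta$, $h$ (in $|\cdot|_\infty$) and $z$ (in the root mean square of $|\cdot|_2$) by $O(e^{-\gamma T/4})=O(\e)$. In all cases $|h|_\infty\le C$, and $\tau\Delta$ is bounded above and away from zero.

A prime will denote the derivative with respect to $z$ in the direction $h$. Since $u-z$ is bounded and $N_\e$ has bounded derivatives of all orders, the implicit function theorem in $|\cdot|_\infty$ gives
\[
u'=h+\e S\,DN_\e(u)u',\qquad u''=\e S[D^2N_\e(u)(u',u')+DN_\e(u)u''].
\]
By Eq.~(\ref{N}), $|u'|_\infty\le C$, $|u''|_\infty\le C\e$ and $|u'-\tilde u'|_2\le C\e|z-\tilde z|_2$. Taking $\tilde z=0$ gives $|u'-h|_2\le C\e|z|_2$.

The observable is
\[
-s_\tau/\e=Lu=\xi+\e\phi(z),\qquad \phi(z)=LSN_\e(u).
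\]
Both $\phi$ and $\phi'=LS\,DN_\e(u)u'$ vanish at $z=0$. The bounds above give, with constants independent of $\delta$,
\begin{equation}
\label{lip}
\begin{gathered}
|\phi(z)-\phi(\tilde z)|\le C\min(|z|_2+|\tilde z|_2,\,\delta/\e)\,|z-\tilde z|_2,\\
|\phi'(z)-\phi'(\tilde z)|\le C|z-\tilde z|_2,\qquad \e|\phi'|\le C\delta\le\tfrac12,\qquad|\phi''|\le C .
\end{gathered}
\end{equation}
Let $\phi_0(z)=LSN(z)$, a quadratic form. Replace first $N_\e$ by $N$, and then $u,u'$ by $z,h$, using the same bounds and H\"older's inequality. With constants that may depend on $\delta$, this yields
\begin{equation}
\label{app}
|\phi-\phi_0|\le C\e|z|_4^3,\qquad|\phi'-\phi_0'|\le C\e|z|_2^2,\qquad|\phi''-\phi_0''|\le C\e|z|_2 .
\end{equation}

\emph{Step 2: the density.} For fixed $z^\circ$ the map $\xi\mapsto\xi+\e\phi(z^\circ+\xi h)$ has slope between $1/2$ and $3/2$. From now on $\xi=\xi(y,z^\circ)$ denotes the point where it takes the value $y$. The density of $Lu$ is then exactly
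\begin{equation}
\label{dens}
p(y)=\frac{\E\,e^{G}}{\sqrt{2\pi\Delta}},\qquad G=-\frac{\xi^2}{2\Delta}-\ln(1+\e\phi'),
\end{equation}
where $\E$ averages over the law $P$ of $z^\circ$. The $y$-derivative of $e^G$ is bounded, so one may differentiate under the average:
\begin{equation}
\label{score}
-\Delta\frac{d\ln p}{dy}=\hat\E F,\qquad F=\frac{\xi}{1+\e\phi'}+\frac{\e\Delta\phi''}{(1+\e\phi')^2}.
\end{equation}
Here $\hat\E$ refers to the conditional law $d\hat P=e^GdP/\E e^G$.

\emph{Step 3: conditioning moves $z^\circ$ by $O(\e)$.} Let $|y|\le K$, $Z=1+|z^\circ|_2$ and $\mu=\min(\e Z,\delta)$. The map $SQ^{1/2}$ from $L^2(dt;H)$ to the Hilbert space with norm $|\cdot|_2$ has norm at most $C\tau^{-1/2}$. So the covariance of $z$, and with it that of $z^\circ$, has norm $\Sigma\le C/\tau$. Its trace is bounded, as is $\E|z^\circ|_4^4$. Diagonalizing the covariance gives a constant $\lambda_0>0$ such that
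\begin{equation}
\label{expZ}
\E\,e^{\lambda\tau Z^2}\le e^{C\lambda\tau}\qquad(0\le\lambda\le\lambda_0).
\end{equation}

By Eq.~(\ref{lip}), $|\xi-y|\le2\e|\phi(z^\circ+yh)|\le C\mu Z$. In particular $|z^\circ+\xi h|_2\le CZ$. As functions of $z^\circ$, $\xi$ has local Lipschitz constant at most $C\mu$, and $\phi'$ at most $C$. Hence
\[
|\nabla G|\le C\tau(1+\mu Z)\mu+C\e,\qquad \Sigma|\nabla G|^2\le C\tau(\e^2+\mu^4)Z^2,
\]
with $C$ independent of $\delta$.

Now apply Eq.~(\ref{MP}). Where $Z^2\le1/\e$ one has $\mu^4\le\e^2$. Elsewhere use $\mu\le\delta$, and fix $\delta$ and $\e_0$ so small that the exponent in Eq.~(\ref{MP}) is at most $\frac12\lambda_0\tau Z^2$. Then Eq.~(\ref{expZ}) gives
\[
\E\,e^{2(G-\E G)}\le e^{C\e^2\tau}+e^{-\lambda_0\tau/(2\e)}\,\E\,e^{\lambda_0\tau Z^2}\le e^{C'\e^2\tau}.
\]
Two applications of Jensen's inequality give
\[
\int\ln\frac{d\hat P}{dP}\,d\hat P\le\ln\frac{\E e^{2G}}{(\E e^G)^2}\le\ln\E\,e^{2(G-\E G)}\le C'\e^2\tau .
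\]
In Eq.~(\ref{Tal}) this factor $\tau$ cancels against $\Sigma$. There is therefore a coupling of $\hat P$ and $P$ with
\begin{equation}
\label{couple}
\E|\hat z^\circ-z^\circ|_2^2\le C\e^2 .
\end{equation}

\emph{Step 4: evaluation.} The first term of $F$ has local Lipschitz constant at most $C\e Z$. The second equals the constant $2\e\Delta\phi_0(h)$ up to $O(\e^2Z)$. Equation (\ref{couple}) and the Cauchy--Schwarz inequality then give $\hat\E F=\E F+O(\e^2)$. By Eqs.~(\ref{lip}) and (\ref{app}), and since $\xi=y-\e\phi$,
\[
F=y-\e\,[\phi_0+y\phi_0'-\Delta\phi_0''](z^\circ+yh)+O\big(\e^2(1+|z^\circ|_4)^3\big).
\]
Because $\phi_0$ is quadratic,
\[
\E\phi_0(z^\circ+yh)=\E\phi_0(z)+(y^2-\Delta)\phi_0(h),
\]
where $z$ is the unconditioned Stokes flow. The means of $\phi_0'$ and $\phi_0''$ are the $y$-derivatives of this expression. Equations (\ref{mean}) and (\ref{h}) give $\E\phi_0(z)=-a$ and $\phi_0(h)=\tau B_\tau/V_\tau^2$, up to $O(\e)$ if $T$ is finite. Thus
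\[
-\Delta\frac{d\ln p}{dy}=y+\e\Big[a-\frac{3\tau B_\tau}{V_\tau^2}(y^2-\Delta)\Big]+O(\e^2).
\]
Integrating from $-y$ to $y$ removes the leading term and leaves
\[
\ln\frac{p(-y)}{p(y)}=\frac{2\e y\tau^2}{V_\tau}\Big[a+\frac{3B_\tau}{\tau V_\tau}-\frac{\tau B_\tau}{V_\tau^2}y^2+O(\e)\Big].
\]
With $s=\e y$ this is Eq.~(\ref{main}). Also $\Omega=-\e^2\E\phi(z)=a\e^2+O(\e^3)$.

\emph{Step 5: removal of the cap.} Use (b) with $2K$ in place of $K$. If $|z|_\infty\le\delta/(2\e)$, then $|u|_\infty\le\delta/\e$, and $u$ is the unique smooth solution of the uncapped equation. The gaussian tail bound for the supremum of $\|z\|$ over unit time intervals shows that this fails with probability at most $C(1+T+\tau)e^{-c_1/\e^2}$, for some $c_1>0$.

On the other hand $|G|\le C\tau Z^2$, so Eq.~(\ref{dens}) and Jensen's inequality give $p\ge e^{-C\tau}$ on $[-2K,2K]$. Each bin thus has probability at least $\e^3e^{-C\tau}$ for the capped equation. If $c$ is small enough, removing the cap changes this probability by a relative amount $O(e^{-c/\e^2})$, which is far below $\e s\tau$. Finally, by (b), the logarithm of the density ratio varies by $O(\e s\tau)$ across a bin. This proves (a). \qed
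\end{proof}

The direction of the departure depends on the sign of $b$. If $b>0$, then for large $\tau$
\begin{equation}
\label{cubic}
{\cal R}_\tau(s)=s\tau\Big[1-\frac{s^2}{3s_*^2}+O(\e+1/\tau)\Big].
\end{equation}
To this accuracy the ratio follows the FR for $s\ll s_*$, peaks at $s_*$, and changes sign at $\sqrt3\,s_*$. The next result shows that this is what happens for every isotropic spectrum.

\begin{theorem}
\label{t2}
(a) Let all periods be $2\pi$, and let only the shell $|k|^2=2$ be stirred. Then $b>0$, $B_\tau>0$ for every $\tau$, and $s_*=\sqrt3\,\omega_0$.

(b) Let $q\ge0$ be any nonzero smooth function with compact support in $(0,\infty)$. Then $b>0$ whenever all three dimensions of the tank are large enough. As they tend to infinity, $s_*^2/\omega_0^2$ tends to a positive limit not exceeding $56/3$. This limit approaches $56/15$ as the support of $q$ shrinks to a single wavenumber.
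\end{theorem}

\begin{proof}
(a) The component of $\psi$ on the shell is the unit vector
\[
g=\big(\sin x_1\cos x_3,\ \sin x_2\cos x_3,\ -(\cos x_1+\cos x_2)\sin x_3\big).
\]
Up to a gradient, $g\cdot\nabla g=(0,0,2\cos x_1\cos x_2\sin2x_3)$. This field has $|k|^2=6$, and ${\sf P}$ multiplies its third component by $1/3$. Hence $\ell(e^{-At}N(g))=\frac43e^{-6t}$. Since $m_\tau(t)$ is a multiple of $g$, it follows that $B_\tau>0$. Moreover $m=qg/2$, $a=q/2$, $b=q^2/18$ and $\omega_0^2=\e^2q$, so that $s_*^2=3\omega_0^2$.

(b) Since $n_k$ is odd, $m(0)=0$, and
\[
b=\sum_{k+k'+k''=0}\frac{q(|k|)\,q(|k'|)}{|k|^2|k'|^2}\,(n_k\cdot k'')(n_{k'}\cdot n_{k''}).
\]
The summand is bounded, compactly supported, and continuous away from $k''=0$. Divided by the squared volume of the periodic box, $b$ is a Riemann sum. It converges to
\[
b_\infty=-\int_{\mathbb{R}^3}\psi\cdot(m\cdot\nabla m)\,dx,
\]
where $\psi$ and $m$ now denote the corresponding Fourier integrals, and $m$ is a Schwartz function. The angular mean of $|k|^2|n_k|^2$ is $2/15$. So $a$ and $\omega_0^2/\e^2$, divided by the volume, converge to $a_\infty=\int q\,d\kappa/(30\pi^2)$ and $a_\infty\overline{\kappa^2}$. The bar denotes an average with weight $q(\kappa)\,d\kappa$.

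In spherical coordinates about $e_3$, differentiating the Oseen tensor gives $\psi=(1-3\cos^2\vartheta)\,e_r/(8\pi r^2)$. The field
\[
m_r=\frac{f(r)}{r^2}(1-3\cos^2\vartheta),\qquad m_\vartheta=\frac{f'(r)}{r}\sin\vartheta\cos\vartheta
\]
is solenoidal and has azimuthal vorticity $\zeta=r^{-1}(f''-6f/r^2)\sin\vartheta\cos\vartheta$. The mean of $in_ke^{ik\cdot x}$ over the sphere $|k|=\kappa$ has curl
\[
\kappa^{-2}\,\partial_3\nabla j_0(\kappa r)\times e_3=-j_2(\kappa r)\sin\vartheta\cos\vartheta\;e_\varphi,
\]
where $j_l$ are the spherical Bessel functions. The function $f_\kappa=rj_2(\kappa r)$ satisfies $f_\kappa''-6f_\kappa/r^2=-\kappa^2f_\kappa$. A decaying solenoidal field is determined by its curl, so $m$ has the form above with
\[
f=15a_\infty\,\overline{\kappa^{-2}f_\kappa}.
\]

Now use $m\cdot\nabla m=(\nabla\times m)\times m+\frac12\nabla|m|^2$, together with $\int_{-1}^1(1-3c^2)(1-c^2)c^2\,dc=-8/105$. This gives
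\begin{align*}
b_\infty=\int\psi_r\,\zeta\,m_\vartheta\,dx&=-\frac2{105}\int_0^\infty\Big(f''-\frac{6f}{r^2}\Big)\frac{f'}{r^2}\,dr\\
&=\frac2{105}\int_0^\infty\Big(\frac{12f^2}{r^5}-\frac{f'^2}{r^3}\Big)dr .
\end{align*}
The boundary terms vanish because $f=O(r^3)$ at the origin and $f,f'$ are bounded. The equation for $f_\kappa$ implies
\[
2f_\kappa'f_p'=(f_\kappa f_p)''+(\kappa^2+p^2-12/r^2)f_\kappa f_p .
\]
Dividing by $r^3$ and integrating by parts, one finds
\[
b_\infty=\frac{30}7a_\infty^2\,\overline{\kappa^{-2}p^{-2}J(\kappa,p)},
\]
where $\kappa$ and $p$ are averaged independently and
\[
J(\kappa,p)=\int_0^\infty j_2(\kappa r)j_2(pr)\Big(\frac{12}{r^3}-\frac{\kappa^2+p^2}{2r}\Big)dr .
\]
For $\rho=p/\kappa\le1$, the Weber--Schafheitlin formula \cite[Eq.~10.22.56]{dlmf} evaluates this as
\begin{gather*}
J=\frac{p^2}{15}\big[4F_1-(1+\rho^2)F_2\big],\\
F_1={}_2F_1(1,-\tfrac32;\tfrac72;\rho^2),\qquad F_2={}_2F_1(2,-\tfrac12;\tfrac72;\rho^2).
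\end{gather*}
By Euler's integral both functions decrease in $\rho$, from $1$ at $\rho=0$ to the Gauss value $5/8$ at $\rho=1$. The bracket is therefore at least $5/2-2$, and $J\ge p^2/30$. By Jensen's inequality,
\[
b_\infty\ge\frac{a_\infty^2}{7}\,\overline{(\kappa^2+p^2)^{-1}}\ge\frac{a_\infty^2}{14\,\overline{\kappa^2}}>0 .
\]
The limit of $s_*^2/\omega_0^2$ is $4a_\infty^2/(3b_\infty\overline{\kappa^2})\le56/3$. For a narrow band, $J(\kappa,\kappa)=\kappa^2/12$ gives $56/15$. \qed
\end{proof}

It remains to ask whether the FR is restored at large Reynolds number. To this end restrict $H$, $\psi$ and the nonlinear term to the modes $|k|\le k_c$, as in a spectral simulation, and consider
\begin{equation}
\label{gal}
du=[-\nu Au+N(u)]\,dt+Q^{1/2}dW,\qquad\omega=\ell(u).
\end{equation}
The cutoff $k_c$ is arbitrary, and every retained mode is stirred, however weakly. Rescaling time by $\nu$ and $u$ by $\nu^{1/2}$ gives Eq.~(\ref{lag}) with $\e=\nu^{-3/2}$.

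The coefficient $b$ is now computed with the truncated $N$. It is a quadratic polynomial in the values of $q$. For the spectra of Theorem \ref{t2} it is unchanged once $k_c$ is twice the largest stirred wavenumber. For those tanks and cutoffs, $b$ is therefore positive for all nearby spectra, and nonzero for all spectra outside a quadric.

\begin{theorem}
\label{t3}
In Eq.~(\ref{gal}) let $Q$ be positive definite and $b\ne0$. For every $\nu>0$ there is a unique steady state, in which $s_\tau$ obeys a large deviation principle with a finite, strictly convex rate function $I$. There is a bounded set $E$, with no accumulation point in $(0,\infty)$, such that for $\nu\notin E$ the relation
\[
I(-s)-I(s)=\alpha s
\]
holds on no interval of $s$, for any constant $\alpha$. For small $\e$, in the units of Eq.~(\ref{lag}) and for $|s|\le K\e$,
\begin{equation}
\label{Icubic}
I(-s)-I(s)=s-\frac{b\,s^3}{4a^3\e^2}+O(\e^2).
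\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the generating function is analytic in $\nu$.} The use of a compact Feynman--Kac operator on a weighted space follows Ref.~\cite{rbt}. Write $|u|^2=\langle u,u\rangle$ and $\eta_0=\nu\gamma/(4\max q)$. Since $\langle u,N(u)\rangle=0$, It\^o's formula and the exponential martingale inequality give the usual energy bounds \cite{hm}: for $0<\eta\le\eta_0$,
\begin{equation}
\label{energy}
\begin{gathered}
\E_u\,e^{\eta|u_1|^2}\le C\exp(\eta e^{-\nu\gamma}|u|^2),\\
\E_u\exp\Big(\eta\sup_{t'\le t}\Big[|u_{t'}|^2+\nu\gamma\int_0^{t'}|u|^2\Big]\Big)\le C_t\,e^{\eta|u|^2}.
\end{gathered}
\end{equation}
Fix $\eta=\eta_0/2$. Let ${\cal B}$ be the space of continuous functions $f$ for which $fe^{-\eta|u|^2}$ vanishes at infinity, with the weighted supremum norm. Put $Y=\int_0^1\ell(u)\,dt$ and ${\cal T}_{\nu,\theta}f(u)=\E_u[f(u_1)e^{\theta Y}]$. By Girsanov's theorem,
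\[
{\cal T}_{\nu+\varsigma,\theta}f(u)=\E_u\big[f(u_1)\,e^{\theta Y-\varsigma M-\varsigma^2[M]/2}\big],\qquad M=\int_0^1\langle Q^{-1/2}Au,dW\rangle .
\]
The average is taken at viscosity $\nu$, and the quadratic variation satisfies $[M]\le C\int_0^1|u|^2dt$.

Let $\theta$ and $\varsigma$ be complex, with $\theta$ bounded. The second bound in Eq.~(\ref{energy}) shows that the mean square modulus of the exponential is at most $Ce^{\eta'|u|^2}$, where $\eta'$ is as small as desired if $|\varsigma|$ is small. The first bound and the Cauchy--Schwarz inequality then give
\begin{equation}
\label{decay}
|{\cal T}f(u)|\le C\|f\|_{\cal B}\,e^{\eta''|u|^2},\qquad\eta''<\eta .
\end{equation}
This bound is locally uniform in the complex parameters, so ${\cal T}_{\nu,\theta}$ is real-analytic in operator norm.

For real parameters, interior parabolic estimates make the image of the unit ball equicontinuous on compact sets. Together with Eq.~(\ref{decay}) this shows that ${\cal T}$ is compact. As the noise is nondegenerate, ${\cal T}$ maps nonzero nonnegative functions to strictly positive ones. By the Perron--Frobenius theorem for such operators \cite{schaefer}, its spectral radius $e^{\Lambda}$ is a simple, strictly dominant eigenvalue with strictly positive left and right eigenvectors. The case $\theta=0$ gives the unique steady state, which integrates $e^{\eta|u|^2}$. For every positive $f\in{\cal B}$,
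\begin{equation}
\label{Lam}
\Lambda(\nu,\theta)=\lim_{\tau\to\infty}\frac1\tau\ln\E\big[f(u_\tau)e^{-\theta\tau s_\tau}\big],
\end{equation}
both in the steady state and from any fixed initial field. A simple isolated eigenvalue of an analytic family is analytic \cite{kato}. Hence $\Lambda$ is real-analytic on $(0,\infty)\times\mathbb{R}$.

\emph{Step 2: a linear relation forces a global symmetry.} Nondegenerate noise keeps $u$ in any given ball for a time $\tau$ with probability at least $e^{-C(1+\tau)}$. So $\Lambda$ is superlinear in $\theta$ and, being convex and analytic, strictly convex. The G\"artner--Ellis theorem \cite{dz} gives the large deviation principle with $I(s)=\sup_\theta[-\theta s-\Lambda(\theta)]$. This function is finite, continuously differentiable and strictly convex.

The factor $e^{-\tau s_\tau}$ is the Jacobian of the surface flow, and its spatial mean is one. A flow started from rest is statistically homogeneous, so $\Lambda(1)=\Lambda(0)=0$, as in Refs.~\cite{bff,fouxon}.

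Suppose that $I(-s)-I(s)=\alpha s$ on an interval. Differentiating shows that if $\theta=-I'(s)$, then $\alpha-\theta=-I'(-s)$. Legendre duality then gives $\Lambda(\theta)=\Lambda(\alpha-\theta)$ on an interval of $\theta$, and by analyticity for all $\theta$. The only zeros of $\Lambda$ are $0$ and $1$, so $\alpha=1$. Let $E$ be the set of $\nu$ for which $\Lambda(\nu,\theta)=\Lambda(\nu,1-\theta)$ for all $\theta$. If $E$ had an accumulation point in $(0,\infty)$, analyticity in $\nu$ would give $E=(0,\infty)$. It therefore suffices to exclude all large $\nu$.

\emph{Step 3: large viscosity.} Pass to the units of Eq.~(\ref{lag}), with generator ${\cal G}$. Let $\tilde\Lambda(\theta)$ be the growth rate of $\E\exp(\theta\int\ell(u)\,dt)$. The symmetry becomes $\tilde\Lambda(\theta)=\tilde\Lambda(\e-\theta)$. It will be shown that, uniformly for bounded $\theta$,
\begin{equation}
\label{exp}
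\tilde\Lambda(\theta)=a\theta^2+\e\lambda_1+O(\e^2),\qquad\lambda_1=b\theta^3-a\theta .
\end{equation}
Then $\tilde\Lambda(\theta)-\tilde\Lambda(\e-\theta)=2\e b\theta^3+O(\e^2)$, which excludes small $\e$. The Legendre transform of Eq.~(\ref{exp}) at $y=-s/\e$ is $y^2/(4a)+\e y/2-\e by^3/(8a^3)+O(\e^2)$, which gives Eq.~(\ref{Icubic}).

For $f=\exp(\theta\langle\psi,u\rangle+\Phi)$, direct computation gives
\begin{equation}
\label{gen}
\frac{({\cal G}+\theta\ell)f}{f}=a\theta^2+\e\theta\langle\psi,N\rangle+{\cal G}_\theta\Phi+\e\langle N,\nabla\Phi\rangle+\tfrac12|Q^{1/2}\nabla\Phi|^2 .
\end{equation}
Here ${\cal G}_\theta$ generates the Ornstein--Uhlenbeck process with drift $-Au+\theta Q\psi$, whose steady state is $z+\theta m$. By Eq.~(\ref{mean}), the mean of $\theta\langle\psi,N\rangle$ in that state is $\lambda_1$. The operator ${\cal G}_\theta$ preserves polynomials of degree at most two and annihilates only the constants among them. So there is such a polynomial $\Phi_1$ with ${\cal G}_\theta\Phi_1=\lambda_1-\theta\langle\psi,N\rangle$.

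Put $r=(1+|u|^2)^{1/2}$ and
\begin{gather*}
w(r)=\frac{\e^2r^3}{1+\e r},\qquad U=\int_1^r\frac{w(r')}{r'}\,dr',\\
\Phi_\pm=\e\,\chi(\e^2|u|^2)\,\Phi_1\pm jU,
\end{gather*}
with a constant $j$ to be chosen. For $j=0$ the right side of Eq.~(\ref{gen}) differs from $a\theta^2+\e\lambda_1$ by at most $C\e^2r^3$ where $\e|u|\le1$, and by at most $C\e r^2$ elsewhere. In both regions this is at most $Cw$.

Next, $\nabla U=wu/r^2$ is orthogonal to $N(u)$. Also ${\cal G}_\theta U\le-\gamma w+Cw/r$, and the terms of the square in Eq.~(\ref{gen}) that contain $U$ are at most $C(j+j^2)\e w$. Hence
\[
\pm\Big[\frac{({\cal G}+\theta\ell)f_\pm}{f_\pm}-a\theta^2-\e\lambda_1\Big]\le\Big[C-j\gamma+\frac{Cj}{r}+C(j+j^2)\e\Big]w .
\]
Take $j$ large and then $\e$ small. The right side is then negative outside a fixed ball and at most $C'\e^2$ inside it. For small $\e$ both $f_\pm$ lie in ${\cal B}$. The processes
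\[
f_\pm(u_t)\exp\Big(\theta\int_0^t\ell(u)\,dt'-(a\theta^2+\e\lambda_1\pm C'\e^2)\,t\Big)
\]
are therefore a supermartingale and a submartingale respectively, with integrability supplied by Eq.~(\ref{energy}). Equation (\ref{Lam}) now gives Eq.~(\ref{exp}). \qed
\end{proof}

The mechanism behind these results is simple. The most likely way to sustain a divergence at the floater is to hold the fluid near a multiple of the flow $m$. The self-advection of that flow is quadratic, so it adds a divergence of the same sign whether the floater sits on an upwelling or a downwelling. For $b>0$ it strengthens upwellings and weakens downwellings. At large $s$ this outweighs the preference of floaters for downwellings, which is all that the FR accounts for. For thermal stirring of a truncated fluid, $Q\propto A$, the flow is statistically reversible. Consistently with this, $m\propto\psi$ and $b=0$.

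Two departures reported in Ref.~\cite{bcg} have counterparts here. First, $B_\tau>0$ implies $\alpha_\tau>1$, so at short averaging times the ratio starts above the FR line. Second, Eq.~(\ref{cubic}) saturates and then decreases. No exponential tails, finite field of view or measurement noise are needed for this. By Eq.~(\ref{Icubic}), longer averaging does not remove it.

The comparison is qualitative only. The experiment had $Re_\lambda=93$ and strongly non-gaussian statistics, well outside the range of Theorem \ref{t1}. At large Reynolds number Theorem \ref{t3} applies to truncated equations. It does not give the size or sign of the departure there, nor does it show that $E$ is empty.

\section{Summary}
\label{summ}

The probability ratio for the lagrangian entropy rate of floaters has been derived from the randomly stirred Navier--Stokes equations at small Reynolds number. It is an explicit cubic, with a controlled error at finite averaging time, and it reduces to the FR for long windows and for rates well below the rms divergence.

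Three conclusions follow: (1) for any isotropic stirring of a large tank the ratio saturates, decreases and changes sign; (2) in the limit of a large tank, weak stirring and long windows, saturation occurs no later than $\sqrt{56/3}\approx4.3$ times the rms divergence, and at $\sqrt{56/15}\approx1.9$ times it for narrow-band stirring; (3) for spectral truncations with $b\neq0$, at all viscosities outside a discrete set, the steady-state FR holds on no interval, even with an adjusted slope.

\end{document}
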